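\documentclass[pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,mathrsfs}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\ep}{\epsilon}

\begin{document}

\title{Localization and fragmentation of collective modes\\
in the strongly anisotropic unitary Fermi gas}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive the leading finite-size correction to the radial modes of a cigar-shaped unitary Fermi gas, and to the axial breathing mode of a pancake-shaped one, within extended superfluid hydrodynamics. Even deep in the Thomas-Fermi regime, the von Weizs\"acker term is a small perturbation of these modes only if the atom number greatly exceeds the fourth (cigar) or fifth (pancake) power of the aspect ratio. Otherwise the modes localize near the trap center and each Thomas-Fermi line breaks into a ladder. We reduce the crossover to a one-parameter equation and obtain closed formulas for the ladder, its limiting line shape and the resulting zero-temperature dephasing. For the radial quadrupole and all higher surface modes we prove convergence of the frequencies and strengths from the three-dimensional equations. We then include the backflow term.
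\end{abstract}

\maketitle

\section{Introduction}

In this paper we study how the collective modes of the unitary Fermi gas depend on the number $N$ of atoms when the harmonic trap is strongly anisotropic. We use the extended superfluid Lagrangian of Salasnich and Toigo \cite{st}, which adds a von Weizs\"acker gradient term to Thomas-Fermi (TF) hydrodynamics. Salasnich, Comaron, Zambon and Toigo \cite{sczt} solved its equations numerically for aspect ratios $1$ and $2$. They found that the quadrupole frequency and the two coupled monopole-quadrupole frequencies approach their TF values \cite{cs} from above as $N$ grows. They also added the backflow term of the effective field theory \cite{sw,mv}.

Later work includes the large-charge expansion and its edge terms \cite{kp,hs}, and microscopic calculations in deformed traps \cite{fei}. Gradient corrections to the phonon spectrum have been obtained by the WKB method for spherical traps \cite{beane} and for axially uniform cylinders \cite{leborgne}. For Bose condensates, finite-size shifts were calculated by perturbation theory \cite{ff} and by sum rules \cite{zs}. Reference \cite{zs} is the closest to our problem: it covers deformed traps and assigns one shifted frequency to each TF mode.

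We show that this single-mode picture fails in strongly anisotropic traps. There the TF modes form narrow bands \cite{fliesser}, and a very small gradient term is enough to mix a band completely. We treat this mixing to all orders. The reduction to the weakly confined directions follows the idea used in the TF limit by Zaremba \cite{zaremba} and Stringari \cite{s98}, and the localization is analogous to that of eigenfunctions in a thin strip \cite{fs}. For the surface modes without backflow we give a complete convergence proof. For the breathing modes and for the backflow term our derivation is leading-order degenerate perturbation theory, without a rigorous remainder estimate.

\section{Extended Lagrangian and linearized equations}

The Lagrangian density for the density $n$ and the phase $\theta$ is \cite{st,sczt}
\beq
\mathscr{L}=-\hbar\dot\theta\, n-\frac{\hbar^2}{2m}n(\nabla\theta)^2-Un
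-\frac35\,\xi\,\frac{\hbar^2}{2m}(3\pi^2)^{2/3}n^{5/3}
-\lambda\frac{\hbar^2}{8m}\frac{(\nabla n)^2}{n},
\label{lag}
\eeq
where $\xi,\lambda>0$ are fixed and $U=m[\omega_\perp^2(x^2+y^2)+\omega_z^2z^2]/2$. Let $\omega_f$ be the larger (fast) trap frequency, $\omega_s$ the smaller (slow) one, and $\mu$ the chemical potential. Our small parameters are
\beq
\ep=\frac{\omega_s}{\omega_f},\qquad
\delta=\frac{\hbar\omega_f}{\mu},\qquad h=\frac{\sqrt\lambda}{2}\,\delta .
\eeq

We measure each coordinate in units of its TF radius. We call $\boldsymbol\zeta$ the $p$ slow coordinates and $\boldsymbol\rho$ the $q=3-p$ fast ones, so $p=1$ for a cigar and $p=2$ for a pancake. The units of time, energy and phase are $1/\omega_f$, $2\mu$ and $2/\delta$. The unit of density is such that the bulk chemical potential is $n^{2/3}$. We write
\beq
\nabla_\ep=(\nabla_\rho,\ep\nabla_\zeta),\qquad r^2=\rho^2+\zeta^2,\qquad
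X=\tfrac12(1-r^2),\qquad b^2=1-\zeta^2 .
\eeq

From now on $n=\psi^2$ is the ground-state density. The function $\psi$ is the unique positive minimizer of
\beq
\int\Big[\frac{h^2}{2}|\nabla_\ep\psi|^2+\frac35\psi^{10/3}-X\psi^2\Big],
\label{func}
\eeq
which is strictly convex in $n$. It solves
\beq
-\frac{h^2}{2}\nabla_\ep^2\psi+\psi^{7/3}=X\psi .
\label{gs}
\eeq
The TF profile is $\psi_0=\max(X,0)^{3/4}$, and its normalization gives $\delta^{-2}\simeq\xi(3N\ep^p)^{2/3}$.

A small phase $\theta$ and a small density change $n_1=2\psi u$ have energy $(K+V)/2$, where
\beq
K[\theta]=\int n|\nabla_\ep\theta|^2,\qquad V[n_1]=2\int uLu,\qquad
L=-\frac{h^2}{2}\nabla_\ep^2+\frac73\psi^{4/3}-X .
\eeq
Since $\theta$ and $n_1$ are conjugate variables, the squared frequencies $\Omega^2$ are the min-max values of
\beq
\frac{K[\theta]}{\sup_{n_1}\big(2\int\theta n_1-V[n_1]\big)} .
\label{minmax}
\eeq
For a probe potential $F$, the mode $\theta_k$ carries the fraction
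\beq
W_k=\frac{K[\theta_k,F]^2}{K[\theta_k]\,K[F]}
\label{weight}
\eeq
of the energy-weighted sum rule, where $K[\cdot,\cdot]$ is the bilinear form of $K$.

\section{Collective modes of the strongly anisotropic gas}
\label{sec-env}

We regard $\ep^2$ and $\delta^2$ as perturbations of the same order. For $\delta=0$ the modes obey
\beq
\Omega^2\theta=(T_\rho+\ep^2T_\zeta)\theta,\qquad
T_\rho=-\tfrac23X\nabla_\rho^2+\boldsymbol\rho\cdot\nabla_\rho ,
\eeq
with $T_\zeta$ defined in the same way. Both operators are symmetric with weight $X^{1/2}$.

The operator $T_\rho$ acts within each slice $\rho<b$ of fixed $\boldsymbol\zeta$. We consider its eigenfunctions
\beq
\Theta=\rho^\ell\cos\ell\varphi,\quad\bar\Omega^2=\ell,
\qquad\text{and}\qquad
\Theta=\rho^2-\frac{q\,b^2}{q+3},\quad\bar\Omega^2=2+\frac{2q}{3}.
\eeq
The first family, with $\ell\ge2$, contains the surface modes of the cigar; $\ell=2$ is the radial quadrupole. The second is the fast breathing mode, which is the upper monopole-quadrupole mode of Ref.~\cite{sczt}.

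The eigenvalue $\bar\Omega^2$ is the same on every slice. Hence all functions $\theta=\Theta\,g(\boldsymbol\zeta)$ are degenerate at zeroth order, and both perturbations must be diagonalized together on this space. All the necessary integrals follow from
\beq
\int_{\rho<b}\rho^{2j}X^\nu\,d^q\rho
=\frac{\pi^{q/2}}{\Gamma(q/2)}\,2^{-\nu}\,b^{2j+2\nu+q}\,
\mathrm B\!\left(j+\frac q2,\nu+1\right).
\label{beta}
\eeq

We begin with $\ep^2T_\zeta$. Define $\alpha$ and $\beta$ by
\beq
\int X^{1/2}\Theta^2d^q\rho\propto w\equiv b^{2\alpha},\qquad
\beta b^2=\frac23\,\frac{\int X^{3/2}\Theta^2d^q\rho}{\int X^{1/2}\Theta^2d^q\rho}.
\eeq
An integration by parts gives
\beq
\frac23\int X^{3/2}|\nabla_\zeta(\Theta g)|^2
=\frac23\int X^{3/2}\Theta^2|\nabla g|^2+\int X^{1/2}g^2\,\Theta\,T_\zeta\Theta .
\eeq
For the surface modes $T_\zeta\Theta=0$, and we set $c=0$. For the breathing modes $T_\zeta\Theta$ equals $c\,\Theta$, with $c=2pq/[3(q+3)]$, plus a function of $\zeta$ alone, which is orthogonal to $\Theta$ on each slice. The projected quadratic form of $T_\zeta$ is therefore $\int w(\beta b^2|\nabla g|^2+cg^2)$.

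Next we consider the gradient term, for which we may set $\ep=0$. Each slice is then a uniform cylinder or slab with chemical potential $\mu b^2$. Its squared frequency is shifted by $\kappa\delta^2/b^4$, with a constant $\kappa$ that we now determine.

For the breathing mode, the first-order shift follows from Rayleigh's principle with the zeroth-order motion, a dilation $\rho\to\sigma\rho$, as in Ref.~\cite{zs}. Let $E_U$, $E_W$ and $E_I$ be the fast trapping energy, the gradient energy and the bulk energy of the slice. The kinetic energy of the dilation is $E_U\dot\sigma^2$, and its potential energy is $E_U\sigma^2+E_W\sigma^{-2}+E_I\sigma^{-2q/3}$. Stationarity at $\sigma=1$ eliminates $E_I$ and gives
\beq
\Omega^2=\bar\Omega^2+\frac{2p}{3}\frac{E_W}{E_U},\qquad
\frac{E_W}{E_U}\simeq\frac{9h^2}{16}\frac{\int\rho^2X^{-1/2}d^q\rho}{\int\rho^2X^{3/2}d^q\rho}
=\frac{3\lambda\delta^2}{16\,b^4}(q+3)(q+5).
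\eeq
These integrals converge at the surface, unlike those of a Bose condensate. For the surface modes $\kappa$ is calculated in Eq.~(\ref{slices}) below. The coefficients are collected in Table~\ref{tab}.

\begin{table}[h]
\begin{tabular}{lcccccc}
\hline\hline
mode & $p$ & $\bar\Omega^2$ & $\alpha$ & $\beta$ & $c$ & $\kappa/\lambda$\\
\hline
cigar, surface & 1 & $\ell$ & $\ell+3/2$ & $1/(2\ell+5)$ & 0 &
$3\ell(\ell-1)(2\ell+1)(2\ell+3)/16$\\
cigar, breathing & 1 & $10/3$ & $7/2$ & $23/135$ & $4/15$ & $35/8$\\
pancake, breathing & 2 & $8/3$ & $3$ & $1/6$ & $1/3$ & $6$\\
\hline\hline
\end{tabular}
\caption{Coefficients of Eqs.~(\ref{main}) and (\ref{env}) without backflow.}
\label{tab}
\end{table}

Adding the two perturbations, we obtain our main result,
\beq
\Omega_k^2\simeq\bar\Omega^2+\ep^2\big[c+\beta E_k(G)\big],\qquad
G=\frac{\kappa\delta^2}{\beta\ep^2}\simeq\frac{\kappa}{\beta\xi}\,\big(3N\ep^{3+p}\big)^{-2/3}.
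\label{main}
\eeq
Here $E_k(G)$ are the eigenvalues of the envelope equation
\beq
-\frac{\nabla\cdot\big[(1-\zeta^2)^{\alpha+1}\nabla g\big]}{(1-\zeta^2)^{\alpha}}
+\frac{G}{(1-\zeta^2)^2}\,g=E\,g ,\qquad |\boldsymbol\zeta|<1,
\label{env}
\eeq
among functions of finite energy. The probes $F=\rho^\ell\cos\ell\varphi$ and $F=\rho^2$ correspond to $g=1$, so Eq.~(\ref{weight}) becomes
\beq
W_k(G)=\frac{\big(\int wg_k\big)^2}{\int w\,\int wg_k^2}.
\label{wg}
\eeq

For $G=0$ the lowest envelope is $g=1$, with $\Omega^2=10/3+4\ep^2/15$ (cigar) or $8/3+\ep^2/3$ (pancake). These are the expansions of the upper TF frequency of Refs.~\cite{cs,sczt}.

The TF condition $\delta\ll1$ means $N\gg\ep^{-p}$. The gradient term is a small perturbation of Eq.~(\ref{env}) only under the much stronger condition
\beq
N\gg\ep^{-4}\quad\text{(cigar)},\qquad N\gg\ep^{-5}\quad\text{(pancake)}.
\eeq

Two effects are left out of the derivation. First, the slice expansion fails where $b^2\lesssim\delta$, but there the envelope is suppressed as $\exp(-\sqrt G/b)$. Second, the breathing band overlaps sound waves with wavelength of order $\ep$ in $\zeta$, which do not enter an expansion in slowly varying envelopes. The second effect is absent for the surface modes, and Sec.~\ref{sec-proof} controls the first.

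\section{Spectrum, strength and dephasing}

Equation (\ref{env}) can be solved up to a remainder that is bounded uniformly in $G$. Let $k=0,1,2,\dots$ for the cigar, and $k=0,2,4,\dots$ for the axially symmetric envelopes of the pancake. With $S=\sqrt{\alpha^2+2G}$ we find
\beq
E_k(G)=G+p(S-\alpha)+k(k+2S+p)+r_k,\qquad 0\le r_k\le C_k,
\label{ladder}
\eeq
where $C_k$ does not depend on $G$. For the lowest level,
\beq
0\le r_0\le\frac{p(p+2)\,G}{4S(S-1)} .
\label{r0}
\eeq

To prove this, substitute $g=b^{S-\alpha}v$. Since $S^2-\alpha^2=2G$, Eq.~(\ref{env}) becomes
\beq
-b^{-2S}\nabla\cdot\big(b^{2S+2}\nabla v\big)+G\frac{\zeta^4}{b^4}\,v
=\big[E-G-p(S-\alpha)\big]v .
\label{veq}
\eeq
The eigenfunctions of the first operator are the orthogonal polynomials of degree $k$ for the weight $b^{2S}$, with eigenvalues $k(k+2S+p)$. The second term is nonnegative, so $r_k\ge0$.

By the min-max principle, $r_k$ is at most the largest expectation of $G\zeta^4/b^4$ among polynomials of degree at most $k$. For $k=0$ this is the bound (\ref{r0}). For any $k$ it is continuous in $S\ge\alpha$. It also has a finite limit as $S\to\infty$, because the substitution $\zeta=x/\sqrt S$ turns the weight into $e^{-x^2}$ and the potential into $x^4/2$. This proves Eq.~(\ref{ladder}).

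First-order perturbation theory about the TF mode gives $E_0=G\langle b^{-4}\rangle$, with the average taken with weight $w$. This average is $48/35$ for the quadrupole and breathing modes of the cigar, and $2$ for the pancake. The exact ratio $E_0/G$ is the minimum of $\int w(G^{-1}b^2|\nabla g|^2+b^{-4}g^2)/\int wg^2$. It lies below $\langle b^{-4}\rangle$ and decreases strictly with $G$, since the minimizer is not constant. By Eq.~(\ref{ladder}) it tends to $1$. Thus {\it the coefficient of the $N^{-2/3}$ correction depends on the order of the limits $\delta\to0$ and $\ep\to0$}.

For $G\gg1$ the low modes are confined to $\zeta\sim G^{-1/4}$. Their spacing in $\Omega^2$ is $2\sqrt{2\beta\kappa}\,\ep\delta$ per unit of $k$, which scales as $N^{-1/3}$.

The first-order value remains the centroid of the ladder. Indeed, evaluating the energy on $g=1$ gives $\sum_kW_kE_k=G\langle b^{-4}\rangle$ for every $G$. The lowest line, however, loses its strength:
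\beq
W_0(G)\le\frac{Z\big(\frac{\alpha+S}{2}\big)^2}{Z(\alpha)Z(S)}=O(G^{-p/4}),\qquad
Z(\nu)=\frac{\Gamma(\nu+1)}{\Gamma(\nu+1+p/2)} .
\label{w0}
\eeq

To see this, let $v>0$ be the lowest solution of Eq.~(\ref{veq}). The flux $\zeta^{p-1}b^{2S+2}v'$ vanishes at $\zeta=0$ and $\zeta=1$. Its derivative has the sign of $G\zeta^4/b^4-r_0$, which is first negative and then positive. Hence $v$ is decreasing. Put $g_*=b^{S-\alpha}$ and normalize $g_0=g_*v$ by $\int wg_0=\int wg_*$. Then $g_0-g_*$ changes sign once, from positive to negative, while $g_0+g_*$ decreases. It follows that $\int wg_0^2\ge\int wg_*^2$, which is Eq.~(\ref{w0}).

As $G\to\infty$ the ladder merges into a continuum. Divided by $G$, the operator in Eq.~(\ref{env}) converges to multiplication by $b^{-4}$ on smooth compactly supported functions. These form a core of the limit operator, so the convergence holds in the strong resolvent sense (Theorem VIII.25 of Ref.~\cite{rs}). Therefore $\sum_kW_k\,\delta_{\rm D}(x-E_k/G)$, with $\delta_{\rm D}$ the Dirac function, converges weakly to the distribution of $b^{-4}$ under the weight $w$:
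\beq
P(x)=\frac{x^{-(\alpha+3)/2}\,(1-x^{-1/2})^{p/2-1}}{2\,\mathrm B(p/2,\alpha+1)},\qquad x>1 .
\eeq
For the pancake this is $P(x)=2/x^3$. Since $P$ is a continuous distribution, the largest $W_k$ tends to zero.

After a short pulse of the probe, $\langle F\rangle$ oscillates as $\sum_kW_k\sin(\Omega_kt)/\Omega_k$. Let $\tau=\kappa\delta^2t/(2\bar\Omega)$. In the limit $G\to\infty$ the relative amplitude is
\beq
\Big|\int_1^\infty P(x)e^{-i\tau x}dx\Big|\simeq
\frac{\Gamma(\alpha+1+p/2)}{\Gamma(\alpha+1)}\,(2\tau)^{-p/2},\qquad\tau\gg1,
\eeq
where the asymptotic form comes from the endpoint $x=1$. The linear oscillation thus dephases at zero temperature, as $t^{-1/2}$ in a cigar and as $t^{-1}$ in a pancake. At finite $G$ the individual lines are resolved when $\tau\sim\sqrt G$.

As an example, take $\xi=0.4$, $\lambda=0.25$, $N=10^5$ and $\omega_\perp/\omega_z=30$. Then $\delta\simeq0.07$, yet $G\simeq143$ for the radial quadrupole. Equations (\ref{ladder}) and (\ref{r0}) give $E_0\simeq157$, with an uncertainty below $0.4$, whereas first-order perturbation theory gives $196$. By Eq.~(\ref{w0}), more than a fifth of the strength has left the lowest line.

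\section{Convergence of the surface modes}
\label{sec-proof}

We now prove the following statement for the Lagrangian (\ref{lag}).

{\it Consider a cigar, and fix $\ell\ge2$, $k\ge0$ and $G_0>0$. Let $\Omega_0\le\Omega_1\le\dots$ be the exact frequencies with angular dependence $\cos\ell\varphi$. As $\delta,\ep\to0$,
\beq
\frac{\Omega_k^2-\ell}{\beta\ep^2E_k(G)}\to1
\label{thm}
\eeq
uniformly for $G\ge G_0$. If $G\to G_*<\infty$, the exact strengths for $F=\rho^\ell\cos\ell\varphi$ tend to $W_k(G_*)$.}

It is enough to consider sequences along which $\ep^2/\delta^2\to s\in[0,\infty)$. Coordinate subscripts denote derivatives.

\medskip
{\it Ground state.} The operator $L$ is positive, because $L-\frac43\psi^{4/3}$ annihilates $\psi>0$. Differentiating Eq.~(\ref{gs}) gives
\beq
L_1(-\psi_\rho)=\rho\psi,\qquad L_1=L+\frac{h^2}{2\rho^2}.
\label{kohn}
\eeq
By the maximum principle, $a=-\psi_\rho/(\rho\psi)$ is positive. We need four further facts as $h,\ep\to0$.

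\begin{enumerate}
\item[(i)] $\psi\le1$ everywhere, and $\psi\le e^{-(r^2-2)/(4h)}$ for $r^2\ge2$.
\item[(ii)] $\psi\to\psi_0$ uniformly. On compact subsets of $r<1$, also $\psi_\rho\to\psi_{0\rho}$ and $a\to3/(4X)$ uniformly.
\item[(iii)] $\psi_\rho\to\psi_{0\rho}$ in $L^2(\mathbb R^3)$.
\item[(iv)] Fix $M\ge1$ and define $r_M<1$ by $X(r_M)=3/(8M)$. For small $h$, $a\ge M$ on $r\ge r_M$.
\end{enumerate}

At a maximum of $\psi$, Eq.~(\ref{gs}) gives $\psi^{4/3}\le X$. For $r^2\ge2$ we have $-X\ge r^2/4$, so the Gaussian in (i) is a supersolution. This proves (i).

For (ii), take a closed cube of half-side $d$ and center $x^0$ inside the unit ball. Let $e=\prod_i\cos[\pi(x_i-x_i^0)/(2d)]$. At the minimum of $\psi/e$, Eq.~(\ref{gs}) gives $\psi^{4/3}\ge X-Ch^2$. Hence $\psi$ is bounded away from zero on smaller cubes. On such a cube, whose half-side we again call $d$, the difference $v=\psi-\psi_0$ obeys
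\beq
-\frac{h^2}{2}\nabla_\ep^2v+Qv=O(h^2),
\label{bar}
\eeq
where $Q=\psi(\psi^{4/3}-\psi_0^{4/3})/(\psi-\psi_0)$ is bounded and $Q\ge Q_0>0$. Comparison with
\[
Ch^2+Ce^{-\sqrt{Q_0}\,d/h}\sum_i\cosh\big[\sqrt{Q_0}\,(x_i-x_i^0)/h\big]
\]
gives $v=O(h^2)$ on a smaller cube, and then $\nabla_\ep^2v=O(1)$. The interior gradient estimate for Poisson's equation \cite{gt}, on balls of radius $h$ in the variables $(x,y,\zeta/\ep)$, gives
\[
|\nabla_\ep v|\le C\big(h^{-1}\sup|v|+h\sup|\nabla_\ep^2v|\big)=O(h).
\]
Differentiating Eq.~(\ref{gs}) shows that $v_x$ also obeys Eq.~(\ref{bar}), now with $Q=\frac73\psi^{4/3}-X$. Hence $v_{xx}=O(h)$. Since $\psi_\rho/\rho=\psi_{xx}$ on the plane $x=0$, the interior limits follow. Finally, on $r\ge r_1$ with $r_1<1$, the maximum of $\psi$ either lies on $r=r_1$ or satisfies $\psi^{4/3}\le X(r_1)$. Letting $r_1\to1$ gives uniform convergence everywhere.

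For (iii), note that $\psi_0\in H^1$ minimizes the non-gradient part of Eq.~(\ref{func}) pointwise. Therefore $\int|\nabla_\ep\psi|^2\le\int|\nabla_\ep\psi_0|^2$, and $\limsup\int\psi_\rho^2\le\int\psi_{0\rho}^2$. Together with (ii), this implies strong convergence.

For (iv), let $Y=\rho\psi(a-M)$. Equation (\ref{kohn}) and the identity $L_1(\rho\psi)=-h^2\psi_\rho+\frac43\rho\psi^{7/3}$ give
\beq
(L_1+Mh^2)Y=\rho\psi\big(1-\tfrac43M\psi^{4/3}-M^2h^2\big).
\eeq
By (ii), the bracket is at least $1/2-o(1)$ on $r\ge r_M$, and $a\to2M$ on $r=r_M$. The maximum principle gives $Y\ge0$.

\medskip
{\it An exact form of the eigenvalue problem.} Write
\[
\theta=\rho^\ell g(\rho,\zeta)\cos\ell\varphi,\qquad
n_1=2an\rho^\ell f(\rho,\zeta)\cos\ell\varphi .
\]
With $dV=\rho\,d\rho\,d\zeta$, define
\begin{align}
\|g\|^2&=\int2an\rho^{2\ell}g^2\,dV=\int(-n_\rho)\rho^{2\ell}g^2\,d\rho\,d\zeta,\\
A[g]&=\int n\rho^{2\ell}(g_\rho^2+\ep^2g_\zeta^2)\,dV,\\
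B[f]&=\int\psi_\rho^2\rho^{2\ell-4}\big[(Jf)^2+(\ell^2-1)f^2+\ep^2\rho^2f_\zeta^2\big]dV,
\end{align}
where $Jf=\rho f_\rho+(\ell-1)f$. Up to a common angular factor,
\beq
K=\ell\|g\|^2+A[g],\qquad V=\|f\|^2+h^2B[f],\qquad \int\theta n_1=\langle g,f\rangle .
\eeq
The first identity follows by integrating $\ell n\,\partial_\rho(\rho^{2\ell}g^2)$ by parts. The second follows by inserting $u=(-\psi_\rho)\rho^{\ell-1}f\cos\ell\varphi$, integrating by parts and using Eq.~(\ref{kohn}). They hold first for smooth functions with compact support off the axis, and extend to the form domains by closure.

The denominator of Eq.~(\ref{minmax}) is then $\|g\|^2-D[g]$, with the nonnegative quadratic form
\beq
D[g]=\inf_f\big(\|g-f\|^2+h^2B[f]\big).
\eeq
Thus $\Omega_k^2-\ell$ are the min-max values of $(A+\ell D)/(\|g\|^2-D)$. Let $R=(A+\ell D)/\delta^2$, and let $R_k$ be the min-max values of $R[g]/\|g\|^2$. Since $0\le D\le\delta^2R/\ell$, for $\delta^2R_k<\ell$ we have
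\beq
R_k\le\frac{\Omega_k^2-\ell}{\delta^2}\le\frac{R_k}{1-\delta^2R_k/\ell}.
\label{sand}
\eeq

For the TF density $n_0=\psi_0^2$, Eq.~(\ref{beta}) gives, with one constant $c_\ell$,
\beq
\int(-n_{0\rho})\rho^{2\ell}d\rho=c_\ell w,\qquad
\int n_0\rho^{2\ell+1}d\rho=c_\ell w\,\beta b^2,\qquad
2\ell^2(\ell-1)h^2\!\int\psi_{0\rho}^2\rho^{2\ell-3}d\rho=c_\ell w\,\frac{\kappa\delta^2}{b^4},
\label{slices}
\eeq
where $\alpha$, $\beta$ and $\kappa$ are those of Table~\ref{tab}. For functions of $\zeta$ alone we therefore define
\beq
\|g\|_*^2=c_\ell\int wg^2d\zeta,\qquad
R^*[g]=c_\ell\int w\big(s\beta b^2g'^2+\kappa b^{-4}g^2\big)d\zeta .
\eeq
The min-max values of $R^*$ are $R_k^*=\kappa E_k(G_*)/G_*$ if $s>0$, where $G_*=\kappa/(s\beta)$, and $R_k^*=\kappa$ if $s=0$. In both cases $R^*_k=\lim\beta\ep^2E_k(G)/\delta^2$, by continuity in $G$ and Eq.~(\ref{ladder}). It remains to show that $R_k\to R_k^*$, which we do in the standard manner of variational convergence.

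\medskip
{\it Upper bound.} Smooth functions with compact support in $(-1,1)$ are dense in the domain of $R^*$. Indeed, a cutoff at $b^2\sim t$ adds a gradient term of at most $Ct\int wb^{-4}g^2$.

Multiply such a function by a cutoff in $\rho$ that equals $1$ for $\rho\le2$ and $0$ for $\rho\ge3$, and choose $f=g$ in $D$. By (i), this cutoff contributes only $O(e^{-1/h})$ to $A$. By (ii), (iii) and Eq.~(\ref{slices}), $\|g\|\to\|g\|_*$ and $(A+\ell h^2B)/\delta^2\to R^*[g]$. Applying this to subspaces of dimension $k+1$ gives $\limsup R_k\le R_k^*$.

\medskip
{\it Lower bound.} Take a sequence with $\|g\|=1$ and $R[g]\le C$. Choose $f$ within $h^3$ of the infimum in $D[g]$. Then $A[g]\to0$, $\|g-f\|\to0$ and $B[f]\le C$.

We first show that no norm escapes to the surface, the axis or the exterior. Let $\eta(\rho)$ rise smoothly from $0$ at $\rho=1$ to $1$ at $\rho=2$. By (iv) and the Cauchy-Schwarz inequality,
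\beq
\|\eta g\|^2=\int n\,\partial_\rho(\rho^{2\ell}\eta^2g^2)\,d\rho\,d\zeta
\le\frac CM+C\sqrt{\frac{A[g]}{M}} .
\eeq
Moreover,
\beq
B[f]\ge\frac{\ell^2-1}{2}\int\frac{a}{\rho^2}\;2an\rho^{2\ell}f^2\,dV .
\eeq
By (ii) and (iv), $a/\rho^2\ge M/4$ at all points with $\rho\le2$ outside the compact set $\Lambda_M=\{r\le r_M,\ \rho\ge M^{-1/2}\}$. Hence the part of $\|g\|^2$ outside $\Lambda_M$ is at most $C/M+o(1)$, with $C$ independent of $M$.

Let $\bar g(\zeta)$ be the average of $g$ over $b/3<\rho<2b/3$. On compact subsets of the half-disk $\{\rho>0,\ r<1\}$, all weights converge uniformly to smooth positive limits. Since $A[g]\to0$, Poincar\'e's inequality in $\rho$ shows that $g-\bar g$ and $f-\bar g$ tend to zero in $L^2$ on such sets.

Now use
\beq
(Jf)^2\ge(\ell-1)^2\bar g^2+2(\ell-1)\,\bar g\,J(f-\bar g).
\eeq
Multiply by $\chi\psi_{0\rho}^2\rho^{2\ell-4}$, where $0\le\chi\le1$ is smooth with compact support in the half-disk, and integrate. The last term tends to zero after an integration by parts in $\rho$, because $\bar g$ does not depend on $\rho$. Since $\psi_\rho^2\ge[1-o(1)]\psi_{0\rho}^2$ on the support of $\chi$, we obtain
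\beq
B[f]\ge2\ell(\ell-1)\int\chi\,\psi_{0\rho}^2\,\rho^{2\ell-4}\,\bar g^2\,dV-o(1).
\label{lowB}
\eeq

Suppose first that $s=0$. Choose $\chi$ so that it retains a fraction $1-1/M$ of the last integral in Eq.~(\ref{slices}) on every slice $|\zeta|\le r_M$. Since $b^{-4}\ge1$, Eq.~(\ref{lowB}) gives $R[g]\ge\kappa(1-C/M)-o(1)$. Letting $M\to\infty$ yields $\liminf R_k\ge\kappa$.

Suppose now that $s>0$. Then $A[g]\le C\ep^2$, so $g$ is bounded in $H^1$ on compact subsets of the half-disk. A subsequence converges there, weakly in $H^1$ and strongly in $L^2$, to a function $g_\infty(\zeta)$. No norm escapes, so $\|g_\infty\|_*=1$, and scalar products of such sequences also converge. Weak lower semicontinuity of the $g_\zeta^2$ term and Eq.~(\ref{lowB}), with $\chi\uparrow1$, give
\[
\liminf R[g]\ge R^*[g_\infty].
\]
Apply this to the linear combinations of an orthonormal basis of a nearly optimal subspace of dimension $k+1$. The limits again span a space of dimension $k+1$, so $\liminf R_k\ge R_k^*$. With Eq.~(\ref{sand}), this proves Eq.~(\ref{thm}).

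\medskip
{\it Strengths.} For $s>0$ the same compactness applies to the exact normalized modes $g_k$. They are $K$-orthogonal and $A[g_k]\to0$, so their limits are orthonormal. The $k$-th limit satisfies $R^*\le R_k^*$. The eigenvalues of the one-dimensional problem (\ref{env}) are simple, so by induction the limits are its eigenfunctions, up to sign. The probe corresponds to $g=1$, for which $A=0$, and therefore
\beq
W_k=\frac{\ell\,\langle g_k,1\rangle^2}{(\ell+A[g_k])\,\|1\|^2}.
\eeq
By (i) and (ii), $\|1\|^2=2\ell\int n\rho^{2\ell-2}dV\to\|1\|_*^2$. Hence $W_k\to W_k(G_*)$, which completes the proof.

\section{Inclusion of the backflow term}

The backflow Lagrangian of Refs.~\cite{mv,sczt} has two coefficients, related at unitarity by $\gamma_2=-3\gamma_1$. It can be written as
\beq
\mathscr L_B=-\frac{\hbar^2}{m}\gamma_2\,n^{1/3}\,\Sigma_{ij}\Sigma_{ij},
\eeq
where $\Sigma_{ij}$ is the traceless part of $\partial_i\partial_j\theta$. For $\gamma_2<0$ this term is unstable at short wavelengths \cite{sczt}, so we use it only to first order within each slice.

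The ground state and $V$ are unchanged. In our units,
\beq
K\to K+\frac{\tilde\gamma\delta^2}{4}\int n^{1/3}\Sigma_{ij}\Sigma_{ij},\qquad
\tilde\gamma=(3\pi^2)^{2/3}\xi\gamma_2 .
\eeq
By Eq.~(\ref{minmax}), the relative shift of $\Omega^2$ on a slice equals the relative change of $K[\Theta]$.

For the surface modes, $|\nabla\Theta|^2=\ell^2\rho^{2\ell-2}$ and $\Sigma_{ij}\Sigma_{ij}=2\ell^2(\ell-1)^2\rho^{2\ell-4}$. For the breathing modes, $|\nabla_\rho\Theta|^2=4\rho^2$ and $\Sigma_{ij}\Sigma_{ij}=4pq/3$. Equation (\ref{beta}) gives the respective relative shifts
\beq
\frac{(\ell-1)(2\ell+1)(2\ell+3)}{6}\,\frac{\tilde\gamma\delta^2}{b^4},\qquad
\frac{p(q+3)(q+5)}{18}\,\frac{\tilde\gamma\delta^2}{b^4}.
\eeq
Both depend on $\zeta$ in the same way as the gradient shift. Equations (\ref{main}) and (\ref{env}) therefore keep their form, with $\lambda$ in Table~\ref{tab} replaced by
\beq
\lambda+\frac89\tilde\gamma\ \ \text{(surface)},\qquad
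\lambda+\frac{40}{27}\tilde\gamma\ \ \text{(cigar, breathing)},\qquad
\lambda+\frac{32}{27}\tilde\gamma\ \ \text{(pancake, breathing)}.
\label{leff}
\eeq
For the values $\xi=0.4$, $\lambda=0.25$ and $\gamma_1=0.006$ used in Ref.~\cite{sczt}, these combinations are $0.19$, $0.15$ and $0.17$. The backflow then weakens the localization without removing it.

The cubic term of the phonon dispersion in Ref.~\cite{sczt} has the coefficient $3(\lambda+16\tilde\gamma/9)/(8\xi)$, and Beliaev damping requires it to be positive. Since $\lambda>0$ and $16/9$ exceeds the three coefficients in Eq.~(\ref{leff}), {\it $G$ is positive for all these modes whenever Beliaev damping is allowed}. If a combination in Eq.~(\ref{leff}) were negative, the envelope would be drawn to the rim of the cloud, where Eq.~(\ref{env}) does not apply.

\section{Conclusions}

In a strongly anisotropic trap, the finite-size effects on the fast modes of the unitary Fermi gas are governed by $G\propto(\hbar\omega_f^2/\mu\omega_s)^2$. This parameter can be large even when the density profile is very close to the TF one. The single shifted frequency of earlier treatments is then replaced by the ladder (\ref{ladder}), and first-order perturbation theory gives only its centroid. The quadrupole and breathing ladders depend on different combinations of $\lambda$ and $\gamma_2$, so together they determine both coefficients.

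The results are of leading order in $\delta$ and $\ep$. Power counting \cite{sw,hs} indicates edge corrections of relative size $\delta^{1/3}$, so the numbers in our example are only indicative for a real cloud. The model also omits pair breaking and thermal damping. A convergence proof for the breathing modes remains open.

\end{document}
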